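\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\imm}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the quasineutral limit\\ from relativistic Vlasov--Maxwell to electron-MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gagnebin, Iacobelli, Rege and Rossi constructed analytic solutions of the relativistic Vlasov--Maxwell system with bounds independent of the Debye length, and derived kinetic electron magnetohydrodynamics (e-MHD) from them after removing fast oscillations. We give a short, self-contained proof of both results. An explicit change of unknowns puts all the singular terms into one unitary group. Existence then follows from one bilinear estimate and the contraction principle, and the limit and its correctors follow from the Arzel\`a--Ascoli theorem and the Riemann--Lebesgue lemma. The argument needs less regularity and gives convergence in a stronger norm. We also correct two secondary assertions in the original statements.
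\end{abstract}

\section{Introduction}

A plasma screens an excess of charge over a distance called the Debye length. When the ratio $\eps$ of this length to the size of the domain is small, the electron density stays close to that of the ions, while the fields oscillate at frequencies of order $1/\eps$. Consider collisionless electrons in a fixed uniform ion background, with thermal speed of order $\eps$ times the speed of light. Their distribution $f(t,x,\xi)$, with $x\in\T^3=(\R/2\pi\Z)^3$ and $\xi\in\R^3$, solves
\begin{equation}\label{VM}
(\mathrm{VM}^\eps)\quad\left\{
\begin{aligned}
&\partial_tf+v(\xi)\cdot\nabla_xf+(E+v(\xi)\wedge B)\cdot\nabla_\xi f=0,\qquad v(\xi)=\frac{\xi}{\sqrt{1+\eps^2|\xi|^2}},\\
&\eps^2\dv E=\rho-1,\qquad \dv B=0,\\
&\partial_tB=-\curl E,\qquad \eps^2\partial_tE=\curl B-j,
\end{aligned}\right.
\end{equation}
where $\rho=\int f\,d\xi$ and $j=\int v(\xi)f\,d\xi$. Setting $\eps=0$ gives the kinetic e-MHD system. This limit was justified for analytic data by Gagnebin, Iacobelli, Rege and Rossi \cite{GIRR}. Our purpose is to give a simpler proof of their two theorems.

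\subsection{Previous results}

\subsubsection*{The electrostatic case}
Grenier \cite{Gre} wrote the distribution as a superposition of pressureless fluids, obtained uniform analytic bounds in Caflisch's norms \cite{Caf}, and passed to the limit after subtracting the plasma oscillations. Brenier \cite{Bre} and Masmoudi \cite{Mas} treated nearly monokinetic data by modulated energy. The limit equations are in general ill posed in Sobolev spaces \cite{HKN}, so one needs analyticity or some stability assumption. See \cite{BG} for a recent one-dimensional result under a stability assumption, and \cite{BEH} for the multifluid formulation in general.

\subsubsection*{The electromagnetic case}
Brenier, Mauser and Puel \cite{BMP} derived e-MHD for well-prepared data. Puel and Saint-Raymond \cite{PSR} allowed oscillations around monokinetic profiles and described them through the spectrum of the singular operator. The work \cite{GIRR} extends Grenier's theorem to \eqref{VM}, and we know of no other proof of its results.

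\subsubsection*{Related methods}
Conjugating by the group of the singular operator and keeping the resonant terms is Schochet's filtering method \cite{Sch}. It is used for the two-fluid Euler--Maxwell system in \cite{BC}. Our analytic norm has a shrinking radius and takes the supremum in time inside the sum over frequencies, a device that goes back to Chemin \cite{Che}. The power series treatment of $v(\xi)$ is that of \cite{BHK,GIRR}. From \cite{GIRR} we also take the form of the corrected unknowns $\xi-W$ and $B+\curl W$, and the order in which subsequences are extracted. No result of these papers is used in the proofs.

\subsection{Notation}

We write $g=\sum_{k\in\Z^3}\widehat g(k)e^{\imm k\cdot x}$ and measure vectors in the Euclidean norm. Fix $\beta\in(0,1)$. For $\delta,\delta_0>1$ and $\eta>0$, the norms of \cite{GIRR} are
\begin{equation}\label{norm}
|g|_\delta=\sum_k\delta^{|k|}|\widehat g(k)|,\qquad
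\|g\|_{\delta_0}=\sup_{1<\delta\le\delta_0-t/\eta}\Big(|g(t)|_\delta+\big(\delta_0-\delta-\tfrac t\eta\big)^\beta|\nabla g(t)|_\delta\Big).
\end{equation}
The second norm defines the space $B^\eta_{\delta_0}$ of functions on $[0,\eta]\times\T^3$. Its time-independent elements form $\widetilde B_{\delta_0}$.

Let $(M,\mu)$ be a probability space. Families $(g_\Theta)_{\Theta\in M}$ are measurable in $\Theta$, and the norm of a family is the supremum of the norms of its members. A function or family is \emph{analytic on $[0,T]$} if its Fourier coefficients are continuous in time and $\sup_{t,\Theta}|g_\Theta(t)|_\delta<\infty$ for some $\delta>1$. This class is stable under products, derivatives in $x$ and integration in $\Theta$.

Let $\Pi_0,\Pi_1,\Pi_2$ be the orthogonal projections onto constant fields, gradients, and solenoidal fields of mean zero. Set
\[
\omega_0(k)=\omega_1(k)=1,\qquad\omega_2(k)=\sqrt{1+|k|^2},
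\]
and let $\Omega$ be the Fourier multiplier with symbol $\sum_m\omega_m(k)\Pi_m(k)$. It preserves real fields and commutes with $\curl$. We shall use repeatedly that
\begin{equation}\label{Omega}
\Omega^2=1+\curl\curl,\qquad\text{and}\qquad \Omega^{-1},\ \ \Omega^{-1}\curl,\ \ e^{\imm\theta\Omega}\ \ (\theta\in\R)\quad\text{have symbols of norm at most }1.
\end{equation}

\subsection{Main results}

Following \cite{Gre,GIRR}, we look for $f=\int_M\rho_\Theta(t,x)\,\delta(\xi-\xi_\Theta(t,x))\,d\mu$. Put
\[
v_\Theta=v(\xi_\Theta),\qquad\rho=\int_M\rho_\Theta\,d\mu,\qquad j=\int_M\rho_\Theta v_\Theta\,d\mu.
\]
Then $f$ solves \eqref{VM} as soon as
\begin{equation}\label{EM}
(\mathrm{EM}^\eps)\quad\left\{
\begin{aligned}
&\partial_t\rho_\Theta+\dv(\rho_\Theta v_\Theta)=0,\qquad
\partial_t\xi_\Theta+v_\Theta\cdot\nabla\xi_\Theta=E+v_\Theta\wedge B,\\
&\eps^2\dv E=\rho-1,\qquad\dv B=0,\\
&\partial_tB=-\curl E,\qquad\eps^2\partial_tE=\curl B-j.
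\end{aligned}\right.
\end{equation}
With $J=\int_M\rho_\Theta w_\Theta\,d\mu$, the limit system is
\begin{equation}\label{eMHD}
(\text{e-MHD})\quad\left\{
\begin{aligned}
&\partial_t\rho_\Theta+\dv(\rho_\Theta w_\Theta)=0,\qquad
\partial_tw_\Theta+w_\Theta\cdot\nabla w_\Theta=E+w_\Theta\wedge B,\\
&\textstyle\int_M\rho_\Theta\,d\mu=1,\qquad\dv B=0,\\
&\partial_tB=-\curl E,\qquad\curl B=J.
\end{aligned}\right.
\end{equation}

\begin{theorem}[Uniform local existence]\label{thm1}
Let $\delta_0>1$. Assume that $(\rho^\eps_\Theta(0),\xi^\eps_\Theta(0),\eps E^\eps(0),B^\eps(0))$ is bounded in $\widetilde B_{\delta_0}$, uniformly in $\Theta$ and $\eps$, and satisfies the two divergence constraints in \eqref{EM}. Then there are $\eps_0,\eta>0$ such that, for $0<\eps\le\eps_0$, system \eqref{EM} has a solution on $[0,\eta]$ with these data and with the following properties.
\begin{enumerate}
\item The functions $(\rho^\eps_\Theta,\xi^\eps_\Theta,\eps E^\eps,B^\eps)$ are bounded in $B^\eta_{\delta_0}$ and analytic on $[0,\eta]$, uniformly in $\Theta$ and $\eps$.
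\item For every $T\le\eta$, it is the only solution with these data that is analytic on $[0,T]$.
\item For every $\delta'\in(1,\delta_0)$, the function $\eps^{-1}(\rho^\eps-1)$ is bounded in $B^\eta_{\delta'}$, uniformly in $\eps$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Quasineutral limit]\label{thm2}
Let $s>5/2$, and let $(\rho^\eps_\Theta,\xi^\eps_\Theta,E^\eps,B^\eps)$ solve \eqref{EM} on $[0,T]$ with
\begin{equation}\label{Hs}
\sup_{t,\eps,\Theta}\big\|(\rho^\eps_\Theta,\xi^\eps_\Theta,\eps E^\eps,B^\eps)(t)\big\|_{H^s}<\infty.
\end{equation}
Assume that $j^\eps(0)$, $\eps E^\eps(0)$, $B^\eps(0)$ and all the $\rho^\eps_\Theta(0)$, $\xi^\eps_\Theta(0)$ converge as distributions when $\eps\to0$. Then every sequence $\eps\to0$ has a subsequence, independent of $\Theta$, along which the following holds.

There are a solution $(\rho_\Theta,w_\Theta,E,B)$ of \eqref{eMHD} on $[0,T]$ and correctors $d_\pm=d_{0,\pm}+d_{1,\pm}+d_{2,\pm}$, whose three parts are respectively constant in $x$, irrotational and solenoidal, such that, with
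\begin{equation}\label{correctors}
\widetilde\cE^\eps=\sum_{\sigma=\pm}e^{\sigma\imm t\Omega/\eps}d_\sigma,\qquad
\widetilde W^\eps=\sum_{\sigma=\pm}(-\sigma\imm)\,\Omega^{-1}e^{\sigma\imm t\Omega/\eps}d_\sigma,
\end{equation}
we have
\begin{equation}\label{conv}
\rho^\eps_\Theta\to\rho_\Theta,\qquad
\xi^\eps_\Theta-\widetilde W^\eps\to w_\Theta,\qquad
\eps E^\eps-\widetilde\cE^\eps\to0,\qquad
B^\eps+\curl\widetilde W^\eps\to B
\end{equation}
in $C([0,T];H^{s'})$, for all $s'<s$ and all $\Theta$. Writing $W^\eps(0)=\Omega^{-2}(j^\eps(0)-\curl B^\eps(0))$, the initial values are
\begin{equation}\label{data}
\begin{aligned}
\rho_\Theta(0)&=\lim\rho_\Theta^\eps(0),& w_\Theta(0)&=\lim\big[\xi^\eps_\Theta(0)-W^\eps(0)\big],\\
B(0)&=\lim\big[B^\eps(0)+\curl W^\eps(0)\big],\quad& d_\pm(0)&=\lim\tfrac12\big[\eps E^\eps(0)\pm\imm\Omega W^\eps(0)\big].
\end{aligned}
\end{equation}
At all times, including $t=0$,
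\begin{equation}\label{Ohm}
E=\Omega^{-2}\Big(\dv\int_M\rho_\Theta\,w_\Theta\otimes w_\Theta\,d\mu-J\wedge B\Big).
\end{equation}
The correctors solve \eqref{eqd} below. If the solutions are analytic uniformly in $\eps$, as in Theorem~\ref{thm1}, the whole family converges.
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{GIRR}, with some gains. The initial fields need not be bounded at a larger radius $\delta_1>\delta_0$. The condition $s>7/2$ becomes $s>5/2$, and the range $s'<s-2$ becomes $s'<s$. The initial time derivatives of the fields, which are listed among the data in \cite{GIRR}, are determined by \eqref{EM}.
\end{remark}

\begin{remark}\label{rem}
Our statements depart from the printed ones in four places.
\begin{enumerate}
\item The extraction of a subsequence is not mentioned in \cite[Theorem 1.2]{GIRR}, but it is part of the proof there (Propositions 4.2 and 4.4). We remove it for analytic solutions. Like \cite{GIRR}, we do not prove that it can be removed under \eqref{Hs} alone.
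\item In \cite{GIRR}, part 3 of Theorem~\ref{thm1} is asserted with $\delta'=\delta_0$. That endpoint is false; see Appendix~\ref{app}. It does hold when all the data are bounded at some radius $\delta_1>\delta_0$, by Theorem~\ref{thm1} applied at $\delta_1$.
\item The formula for $E(0)$ in \cite{GIRR} is false; see Appendix~\ref{app}. It is replaced by \eqref{Ohm}.
\item We correct some misprints. The mean of $j^\eps(0)$ enters $W^\eps(0)$ with a plus sign, as it must for $J$ to have mean zero. The magnetic corrector is the one in \cite[Proposition 4.4]{GIRR}, which differs by a factor $\imm$ from the one in their theorem. For the corrector equations, see Remark~\ref{remres}.
\end{enumerate}
\end{remark}

\subsubsection{Discussion of the proofs}

In \cite{GIRR} the electric field is split into three parts, each with its own second order equation. The source terms are estimated one at a time and fed into an iteration. For the limit, the corrector $W$ is built from averages of $E$ over the periods of the oscillations.

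We define $W$ instead by the formula $W=\Omega^{-2}(j-\curl B)$, at every time. The system then becomes \eqref{S} below, in which $1/\eps$ appears only in front of the skew-adjoint operator $\imm\Omega$. The same system serves for both theorems.

For Theorem~\ref{thm1}, we use an algebra in which integration in time gains one derivative and a small factor. All nonlinear terms are covered by this one estimate. For Theorem~\ref{thm2}, the slow unknowns and the filtered amplitude have bounded time derivatives, so they are compact. No averaging operator is needed, and the six corrector equations come from a single computation.

\subsubsection{The fast oscillations}\label{fast}

We omit the superscript $\eps$. Set $\cE=\eps E$ and
\begin{equation}\label{N}
\begin{aligned}
F_\Theta&=-v_\Theta\cdot\nabla\xi_\Theta+v_\Theta\wedge B,\\
N&=-\dv\int_M\rho_\Theta\,v_\Theta\otimes v_\Theta\,d\mu+j\wedge B+\cE\dv\cE+R,\\
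R&=\frac1\eps\int_M\rho_\Theta\,\big(Dv(\xi_\Theta)-I\big)(\cE+\eps v_\Theta\wedge B)\,d\mu.
\end{aligned}
\end{equation}
The two fluid equations in \eqref{EM} give
\[
\partial_t(\rho_\Theta v_\Theta)+\dv(\rho_\Theta\,v_\Theta\otimes v_\Theta)=\rho_\Theta\,Dv(\xi_\Theta)(E+v_\Theta\wedge B).
\]
Integrating in $\Theta$, and using no other equation, we find
\begin{equation}\label{dtj}
\partial_tj=E+N+rE,\qquad r:=\rho-1-\eps\dv\cE.
\end{equation}
For a solution of \eqref{EM}, Gauss's law says that $r=0$. Define
\begin{equation}\label{change}
W=\Omega^{-2}(j-\curl B),\qquad w_\Theta=\xi_\Theta-W,\qquad b=B+\curl W,\qquad z=\tfrac12(\cE+\imm\Omega W).
\end{equation}
By Faraday's law and \eqref{dtj}, $\partial_t(j-\curl B)=\Omega^2E+N$. Together with Amp\`ere's law, this gives
\begin{equation}\label{osc}
\eps\,\partial_t\cE=-\Omega^2W,\qquad\partial_tW=E+\Omega^{-2}N.
\end{equation}
The singular field $E$ therefore cancels from the equations for $w_\Theta$ and $b$, and
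\begin{equation}\label{S}
\boxed{\ \begin{aligned}
\partial_t\rho_\Theta&=-\dv(\rho_\Theta v_\Theta),&\qquad\partial_tw_\Theta&=F_\Theta-\Omega^{-2}N,\\
\partial_tb&=\curl\Omega^{-2}N,&\partial_tz&=\frac\imm\eps\,\Omega z+\frac\imm2\,\Omega^{-1}N.
\end{aligned}\ }
\end{equation}
This is a closed system for $Y=(\rho_\Theta,w_\Theta,b,z)$, because
\begin{equation}\label{inverse}
\cE=2\operatorname{Re}z,\qquad W=2\,\Omega^{-1}\operatorname{Im}z,\qquad\xi_\Theta=w_\Theta+W,\qquad B=b-\curl W.
\end{equation}
By \eqref{Omega}, neither $\Omega W=\Omega^{-1}(j-\curl B)$ nor \eqref{inverse} loses a derivative. The eigenvalue $1$ of $\Omega$ carries the Langmuir oscillations, and the eigenvalues $\sqrt{1+|k|^2}$ carry the light waves.

\subsection{Plan of the paper}
Section~\ref{sec2} contains three lemmas. Theorem~\ref{thm1} is proved in Section~\ref{sec3} and Theorem~\ref{thm2} in Section~\ref{sec4}. The appendix gives the two examples announced in Remark~\ref{rem}; the proofs do not depend on it.

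\section{Technical estimates}\label{sec2}

Fix $\delta_0>1$ and $\eta>0$, and put $T_\eta=\eta(\delta_0-1)$. Let $g$ be defined on $[0,T_\eta]\times\T^3$, with Fourier coefficients continuous in time. For $1<\delta\le\delta_0$, set
\[
g^*_\delta(k)=\sup_{0\le t\le\eta(\delta-1)}\Big(\delta-\frac t\eta\Big)^{|k|}|\widehat g(t,k)|,\qquad
\nu_\delta(k)=1+(\delta_0-\delta)^\beta|k|,
\]
and
\[
\tn g=\sup_{1<\delta\le\delta_0}\sum_k\nu_\delta(k)\,g^*_\delta(k).
\]
The functions of finite norm form a Banach space $X$, by Fatou's lemma. The norm is monotone with respect to $|\widehat g|$. It is not increased by complex conjugation, by multipliers whose symbols have norm at most $1$, or by integration in $\Theta$. We also write
\[
(f\star g)(t,k)=\sum_\ell\big(1+|\ell|+|k-\ell|\big)\,|\widehat f(t,\ell)|\,|\widehat g(t,k-\ell)|.
\]
This quantity dominates the Fourier coefficients of both $fg$ and $f\,\partial_ig$.

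\begin{lemma}\label{key}
Let $f,g\in X$.
\begin{enumerate}
\item $\|g\|_{\delta_0}\le\tn g$, with equality if $g$ does not depend on time.
\item $\tn{fg}\le\tn f\,\tn g$.
\item The function $h$ defined by $\widehat h(t,k)=\int_0^t(f\star g)(\tau,k)\,d\tau$ satisfies $\tn h\le2\delta_0\eta\,\tn f\,\tn g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expression in parentheses in \eqref{norm} equals $\sum_k\nu_{\delta+t/\eta}(k)\,\delta^{|k|}|\widehat g(t,k)|$, and $\delta^{|k|}|\widehat g(t,k)|\le g^*_{\delta+t/\eta}(k)$. If $g$ does not depend on time, then $g^*_\delta(k)=\delta^{|k|}|\widehat g(k)|$. This proves part 1.

Let $0\le\tau\le t\le\eta(\delta-1)$, and write $\delta_t=\delta-t/\eta\in[1,\delta_0]$ and $p=|\ell|+|k-\ell|\ge|k|$. Since $\delta_t/\delta_\tau=1-(t-\tau)/(\eta\delta_\tau)$, we have
\[
\delta_t^{|k|}\,|\widehat f(\tau,\ell)|\,|\widehat g(\tau,k-\ell)|
\le\Big(\frac{\delta_t}{\delta_\tau}\Big)^pf^*_\delta(\ell)\,g^*_\delta(k-\ell)
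\le e^{-p(t-\tau)/(\delta_0\eta)}f^*_\delta(\ell)\,g^*_\delta(k-\ell).
\]
Taking $\tau=t$ gives $(fg)^*_\delta\le f^*_\delta*g^*_\delta$, where $*$ is convolution on $\Z^3$. Since
\[
\int_0^t(1+p)\,e^{-p(t-\tau)/(\delta_0\eta)}\,d\tau\le t+\delta_0\eta\le2\delta_0\eta,
\]
we also get $h^*_\delta\le2\delta_0\eta\,f^*_\delta*g^*_\delta$. Multiply these two inequalities by $\nu_\delta(k)\le\nu_\delta(\ell)\nu_\delta(k-\ell)$ and sum over $k$.
\end{proof}

The next lemma supplies all our uniqueness statements in the analytic class.

\begin{lemma}\label{unique}
Let $a$ and $y$ be vector-valued families, analytic on $[0,T]$. Assume that $y(0)=0$, that the Fourier coefficients of $y$ are Lipschitz in time, and that
\begin{equation}\label{linear}
|\partial_t\widehat y_\Theta|\le a_\Theta\star y_\Theta+\int_Ma_{\Theta'}\star y_{\Theta'}\,d\mu(\Theta').
\end{equation}
Then $y=0$.
\end{lemma}

Inequality \eqref{linear} holds, in particular, if $\partial_ty$ is a finite sum of terms $cy$ and $c\,\partial_iy$ with analytic coefficients $c$, possibly integrated over $M$ and composed with bounded multipliers. One takes for $a$ a large multiple of the list of coefficients.

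\begin{proof}
Choose $\delta>1$ such that $|a|_\delta$ and $|y|_\delta$ are bounded, and take $\delta_0\in(1,\delta)$. Since $\sum_k(1+|k|)(\delta_0/\delta)^{|k|}<\infty$, we have $\tn a+\tn y\le C$ with $C$ independent of $\eta$. Lemma~\ref{key} gives $\tn y\le4\delta_0\eta C\tn y$. Hence $y=0$ on $[0,T_\eta]$ for small $\eta$. The admissible $\eta$ does not depend on the starting time, so finitely many steps cover $[0,T]$.
\end{proof}

\begin{lemma}\label{rel}
Let $K>0$, and use any of the norms $\tn\cdot$, $|\cdot|_\delta$, or $\|\cdot\|_{H^s}$ with $s>3/2$. For $\eps$ small enough, the maps
\[
\xi\mapsto\eps^{-2}\big(v(\xi)-\xi\big),\qquad\xi\mapsto\eps^{-2}\big(Dv(\xi)-I\big)
\]
are bounded and Lipschitz on the ball of radius $K$. The threshold for $\eps$ and the constants do not depend on $\eta$, and the constants do not depend on $\eps$.
\end{lemma}

\begin{proof}
With $\kappa=(1+\eps^2\,\xi\cdot\xi)^{-1/2}$, we have $v(\xi)=\kappa\xi$ and $Dv(\xi)=\kappa I-\eps^2\kappa^3\,\xi\otimes\xi$. Moreover,
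\[
\eps^{-2}(\kappa-1)=\sum_{n\ge1}\binom{-1/2}{n}\eps^{2n-2}(\xi\cdot\xi)^n,\qquad\Big|\binom{-1/2}{n}\Big|\le1.
\]
Each norm is, up to a constant factor, a Banach algebra norm. The series and its derivative in $\xi$ therefore converge uniformly on the ball once $\eps K$ is small.
\end{proof}

\section{Solutions on a time interval independent of \texorpdfstring{$\eps$}{epsilon}}\label{sec3}

In this section we prove Theorem~\ref{thm1}. We solve \eqref{S} first and then return to \eqref{EM}.

\subsection{The fixed point}

Let $Y=(\rho_\Theta,w_\Theta,b,z)$ have components in $X$, the first three being real. Define $\cE,W,\xi_\Theta,B$ by \eqref{inverse}, and then $v_\Theta,j,F_\Theta,N,R$ by their formulas. Let $G(Y)$ be the right-hand side of \eqref{S} without the term $\imm\Omega z/\eps$. Let $S(t)$ act as $e^{\imm t\Omega/\eps}$ on $z$ and as the identity on the other components. We seek a fixed point of
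\[
\Phi(Y)(t)=S(t)Y_0+\int_0^tS(t-\tau)\,G(Y(\tau))\,d\tau,
\]
where $Y_0$ is obtained from the data by \eqref{change}. By \eqref{Omega} and Lemmas~\ref{key} and~\ref{rel}, $\tn{S(\cdot)Y_0}\le K$ for some $K$ independent of $\eta$ and of small $\eps$.

Choose $\eps_0$ small in terms of $K$. By the same results, the functions
\[
1,\quad\cE,\quad B,\quad\xi_\Theta,\quad v_\Theta,\quad\rho_\Theta v_\Theta,\quad j,\quad\int_M\rho_\Theta\,v_\Theta\otimes v_\Theta\,d\mu,\quad R
\]
are bounded and Lipschitz, as maps into $X$, on the ball $\tn Y\le2K$. The constants do not depend on $\eta$ or on $\eps\le\eps_0$. Each component of $G(Y)$ is a finite sum of terms $fg$ or $f\,\partial_ig$, with $f,g$ components of functions in this list, composed with a bounded multiplier. Since $S(t)$ is unitary on each Fourier mode, part 3 of Lemma~\ref{key} gives
\[
\tn{\Phi(Y)-S(\cdot)Y_0}\le C\eta,\qquad\tn{\Phi(Y)-\Phi(Y')}\le C\eta\,\tn{Y-Y'}
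\]
on the ball. Fix $\eta$ with $C\eta\le\min(K,1/2)$. Then $\Phi$ is a contraction of the ball and has a fixed point $Y$. On $[0,T_\eta/2]$, the norm $|Y(t)|_{(1+\delta_0)/2}$ is at most $2K$. Thus $Y$ is analytic there and is a classical solution of \eqref{S}.

\subsection{Return to the Euler--Maxwell system}

Put $E=\cE/\eps$. The real and imaginary parts of the equation for $z$ give \eqref{osc}. Combining \eqref{osc} with the equations for $w_\Theta$ and $b$, we recover the momentum equation and Faraday's law, and hence $\dv B=0$. The continuity equation is part of \eqref{S}. In particular \eqref{dtj} holds.

It remains to show that the errors in the laws of Gauss and Amp\`ere vanish. They are $r$ and
\[
q:=j-\curl B+\eps^2\partial_tE=j-\curl B-\Omega^2W.
\]
The continuity equation gives $\partial_tr=-\dv j-\eps^2\dv\partial_tE$. By \eqref{dtj}, Faraday's law and \eqref{osc},
\[
\partial_tq=(E+N+rE)+\curl\curl E-(\Omega^2E+N).
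\]
Therefore
\[
\partial_tr=-\dv q,\qquad\partial_tq=rE.
\]
We have $r(0)=0$ by assumption and $q(0)=0$ by the choice of $W(0)$. Lemma~\ref{unique}, applied for fixed $\eps$, gives $r=q=0$. So \eqref{EM} holds on $[0,T_\eta/2]$.

\subsection{Proof of Theorem \ref{thm1}}

By \eqref{inverse} and part 1 of Lemma~\ref{key}, $(\rho_\Theta,\xi_\Theta,\cE,B)$ is uniformly bounded for $\|\cdot\|_{\delta_0}$. Replace $\eta$ by $\min(\eta,T_\eta/2)$, which can only decrease this norm. This proves part 1.

For part 3, note that $\eps^{-1}(\rho-1)=\dv\cE$ and that $|\cE(t)|_{\delta_0-t/\eta}\le C$. If $1<\delta\le\delta'-t/\eta$, then $\delta/(\delta_0-t/\eta)\le\delta'/\delta_0$. Since $(1+|k|)^2(\delta'/\delta_0)^{|k|}$ is bounded, so are $|\dv\cE(t)|_\delta$ and $|\nabla\dv\cE(t)|_\delta$.

For part 2, fix $\eps$ and take two analytic solutions with the same data, the second denoted by primes. Write
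\[
v(\xi_\Theta)-v(\xi'_\Theta)=c_\Theta(\xi_\Theta-\xi'_\Theta),\qquad c_\Theta=\int_0^1Dv\big(\theta\xi_\Theta+(1-\theta)\xi'_\Theta\big)\,d\theta.
\]
The families $v(\xi_\Theta)$, $v(\xi'_\Theta)$ and $c_\Theta$ are analytic. Indeed, $\xi_\Theta$ and $\xi'_\Theta$ are real on $\T^3$ and extend holomorphically to a complex strip, with uniform bounds. On a thinner strip their values lie in a convex neighbourhood of a real ball on which $v$ and $Dv$ are holomorphic and bounded. The compositions thus have uniformly exponentially decaying Fourier coefficients. Subtracting the evolution equations in \eqref{EM}, we see that the difference of the two solutions satisfies \eqref{linear}. It vanishes by Lemma~\ref{unique}.\qed

\section{Derivation of the (e-MHD) system}\label{sec4}

We now work under the assumptions of Theorem~\ref{thm2}. Since $s>5/2$, the solutions are $C^1$ in $(t,x)$, and the computations of Section~\ref{fast} apply to them.

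By \eqref{Hs}, \eqref{Omega} and Lemma~\ref{rel}, the functions $j^\eps,z^\eps,W^\eps,b^\eps,w^\eps_\Theta$ are bounded in $L^\infty_tH^s$. In the same space, $v^\eps_\Theta-\xi^\eps_\Theta=O(\eps^2)$ and $R^\eps=O(\eps)$. Hence $F^\eps_\Theta$ and $N^\eps$ are bounded in $L^\infty_tH^{s-1}$. The filtered amplitude $d^\eps=e^{-\imm t\Omega/\eps}z^\eps$ satisfies
\begin{equation}\label{deps}
\partial_td^\eps=\frac\imm2\,\Omega^{-1}e^{-\imm t\Omega/\eps}N^\eps.
\end{equation}
By \eqref{S} and \eqref{deps}, the functions $\rho^\eps_\Theta,w^\eps_\Theta,b^\eps,d^\eps$ are bounded in $L^\infty_tH^s$, with time derivatives bounded in $L^\infty_tH^{s-1}$. By the Arzel\`a--Ascoli theorem and interpolation, each is relatively compact in $C_tH^{s'}$ for all $s'<s$. Their initial values converge by assumption. Finally, $W^\eps=-\eps\,\Omega^{-2}\partial_t\cE^\eps$ tends to zero as a distribution, so
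\begin{equation}\label{weak}
W^\eps\rightharpoonup0\quad\text{weakly-$*$ in }L^\infty_tH^s.
\end{equation}

\subsection{The limit equations}

The field $E^\eps_{\rm slow}=-\Omega^{-2}N^\eps-\frac12\nabla|W^\eps|^2$ is bounded in $L^\infty_tH^{s-1}$. We extract a subsequence along which
\[
b^\eps\to B\ \text{ and }\ d^\eps\to d\ \text{ in }C_tH^{s'}\ \ (s'<s),\qquad
E^\eps_{\rm slow}\rightharpoonup E\ \text{ weakly-$*$ in }L^\infty_tH^{s-1}.
\]
None of these functions depends on $\Theta$.

\begin{proposition}\label{limit}
Along this subsequence, $(\rho^\eps_\Theta,w^\eps_\Theta)$ converges in $C_tH^{s'}$ for every $\Theta$ and every $s'<s$. Its limit $(\rho_\Theta,w_\Theta)$, together with $(E,B)$, satisfies \eqref{eMHD} and \eqref{Ohm}.
\end{proposition}

\begin{proof}
Insert $\xi^\eps_\Theta=w^\eps_\Theta+W^\eps$ and $B^\eps=b^\eps-\curl W^\eps$ in \eqref{S}, and use the identity $W\cdot\nabla W+W\wedge\curl W=\frac12\nabla|W|^2$. With errors in $L^\infty_tH^{s-1}$, we get
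\begin{align*}
\partial_t\rho^\eps_\Theta+\dv(\rho^\eps_\Theta w^\eps_\Theta)&=-\dv(\rho^\eps_\Theta W^\eps)+O(\eps^2),\\
\partial_tw^\eps_\Theta+w^\eps_\Theta\cdot\nabla w^\eps_\Theta-w^\eps_\Theta\wedge b^\eps-E^\eps_{\rm slow}
&=W^\eps\wedge b^\eps-W^\eps\cdot\nabla w^\eps_\Theta\\
&\quad-w^\eps_\Theta\cdot\nabla W^\eps-w^\eps_\Theta\wedge\curl W^\eps+O(\eps^2).
\end{align*}
Fix $\Theta$, and let $(\rho_\Theta,w_\Theta)\in L^\infty_tH^s$ be a limit point of $(\rho^\eps_\Theta,w^\eps_\Theta)$. Each product on the right pairs a strongly convergent factor with $W^\eps$ or $\nabla W^\eps$, so it tends to zero as a distribution by \eqref{weak}. Thus $(\rho_\Theta,w_\Theta)$ solves the first line of \eqref{eMHD}, with the data \eqref{data}.

There is only one such limit point. If $(\rho'_\Theta,w'_\Theta)$ is another, then $y=w_\Theta-w'_\Theta$ satisfies
\[
\partial_ty+w_\Theta\cdot\nabla y=-y\cdot\nabla w'_\Theta+y\wedge B,\qquad y(0)=0.
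\]
As $\nabla w_\Theta$ and $\nabla w'_\Theta$ are bounded, $\frac d{dt}\|y\|_{L^2}^2\le C\|y\|_{L^2}^2$, and so $y=0$. The same estimate for the continuity equation gives $\rho_\Theta=\rho'_\Theta$. Hence $(\rho^\eps_\Theta,w^\eps_\Theta)$ converges for every $\Theta$ without further extraction. The limits are measurable in $\Theta$, and \eqref{Hs} lets us pass to the limit in integrals over $M$ by dominated convergence.

The other equations in \eqref{eMHD} are the limits of
\begin{gather*}
\rho^\eps=1+\eps\dv\cE^\eps,\qquad\dv b^\eps=0,\qquad\partial_tb^\eps=-\curl E^\eps_{\rm slow},\\
\curl b^\eps=j^\eps-W^\eps=\int_M\rho^\eps_\Theta w^\eps_\Theta\,d\mu+(\rho^\eps-1)W^\eps+O(\eps^2).
\end{gather*}
Finally, any solution of \eqref{eMHD} with this regularity satisfies
\[
-\curl\curl E=\partial_tJ=-\dv\int_M\rho_\Theta\,w_\Theta\otimes w_\Theta\,d\mu+E+J\wedge B.
\]
This is \eqref{Ohm}, and it shows that $E$ is continuous in time.
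\end{proof}

\subsection{The correctors}

Set $d_+=d$, $d_-=\overline d$ and $d_{m,\sigma}=\Pi_md_\sigma$. The functions in \eqref{correctors} are then
\[
\widetilde\cE^\eps=2\operatorname{Re}\big(e^{\imm t\Omega/\eps}d\big),\qquad
\widetilde W^\eps=2\,\Omega^{-1}\operatorname{Im}\big(e^{\imm t\Omega/\eps}d\big).
\]
Since the group is unitary, $z^\eps-e^{\imm t\Omega/\eps}d\to0$ in $C_tH^{s'}$. By \eqref{inverse} and \eqref{Omega},
\[
\cE^\eps-\widetilde\cE^\eps\to0,\qquad W^\eps-\widetilde W^\eps\to0,\qquad\curl\big(W^\eps-\widetilde W^\eps\big)\to0\qquad\text{in }C_tH^{s'}.
\]
With Proposition~\ref{limit}, this proves \eqref{conv}. The values \eqref{data} are the limits of \eqref{change} at $t=0$.

\subsection{The equation for the correctors}

A \emph{wave} is a triple $\alpha=(m,\sigma,\ell)\in\{0,1,2\}\times\{\pm\}\times\Z^3$ with $\Pi_m(\ell)\ne0$. Set
\[
\lambda_\alpha=\sigma\omega_m(\ell),\qquad\cE_\alpha=\widehat{d_{m,\sigma}}(t,\ell)\,e^{\imm\ell\cdot x},\qquad W_\alpha=\frac{\cE_\alpha}{\imm\lambda_\alpha}.
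\]
Then $\widetilde\cE^\eps=\sum_\alpha e^{\imm\lambda_\alpha t/\eps}\cE_\alpha$ and $\widetilde W^\eps=\sum_\alpha e^{\imm\lambda_\alpha t/\eps}W_\alpha$. Define
\begin{align*}
L_\alpha&=-\dv(J\otimes W_\alpha+W_\alpha\otimes J)+W_\alpha\wedge B-J\wedge\curl W_\alpha,\\
Q_{\alpha\alpha'}&=\cE_\alpha\dv\cE_{\alpha'}-\dv(W_\alpha\otimes W_{\alpha'})-W_\alpha\wedge\curl W_{\alpha'}.
\end{align*}

\begin{proposition}
For every wave $\gamma=(m,\sigma,k)$,
\begin{equation}\label{eqd}
-2\imm\lambda_\gamma\,\partial_t\widehat{d_{m,\sigma}}(t,k)
=\Pi_m(k)\Bigg[\sum_{\lambda_\alpha=\lambda_\gamma}\widehat{L_\alpha}(t,k)+\sum_{\lambda_\alpha+\lambda_{\alpha'}=\lambda_\gamma}\widehat{Q_{\alpha\alpha'}}(t,k)\Bigg].
\end{equation}
\end{proposition}

\begin{proof}
Take $5/2<s'<s$ and insert \eqref{conv} in the definition \eqref{N} of $N^\eps$. Using $\int_M\rho_\Theta\,d\mu=1$, $R^\eps=O(\eps)$ and \eqref{Ohm}, we obtain
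\begin{equation}\label{expand}
N^\eps=-\Omega^2E+\sum_\alpha e^{\imm\lambda_\alpha t/\eps}L_\alpha+\sum_{\alpha,\alpha'}e^{\imm(\lambda_\alpha+\lambda_{\alpha'})t/\eps}Q_{\alpha\alpha'}+o(1)
\end{equation}
in $C_tH^{s'-1}$. By the Cauchy--Schwarz inequality, for each $k$,
\[
\sum_\alpha|\widehat{L_\alpha}(t,k)|+\sum_{\alpha,\alpha'}|\widehat{Q_{\alpha\alpha'}}(t,k)|\le C\,\|(J,B,d)(t)\|_{H^1}^2,
\]
which is bounded in time. Define $d^\eps_{m,\sigma}$ from $d^\eps$ as $d_{m,\sigma}$ was defined from $d$. Equation \eqref{deps} and its conjugate read
\[
-2\imm\lambda_\gamma\,\partial_t\widehat{d^\eps_{m,\sigma}}(t,k)=e^{-\imm\lambda_\gamma t/\eps}\,\Pi_m(k)\widehat{N^\eps}(t,k).
\]
Integrate over $[0,t]$ and substitute \eqref{expand}. By dominated convergence we may let $\eps\to0$ term by term. By the Riemann--Lebesgue lemma, only the terms with zero total phase remain. The term $-\Omega^2E$ is not one of them, because $\lambda_\gamma\ne0$.
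\end{proof}

\begin{remark}\label{remres}
The resonances are easy to list, since the frequency $|\lambda_\alpha|$ equals $1$ for $m=0,1$ and exceeds $1$ for $m=2$. In the first sum, $\alpha$ and $\gamma$ have the same sign, and either both have frequency $1$ or both are solenoidal with $|\ell|=|k|$. In the second sum, the wave vectors satisfy $\ell+\ell'=k$. Three waves of frequency $1$ cannot resonate. Neither can three solenoidal waves, as $\omega_2(\ell+\ell')<\omega_2(\ell)+\omega_2(\ell')$. Two cases remain:
\begin{itemize}
\item two waves have frequency $1$, and the third is solenoidal with wave vector of length $\sqrt3$;
\item one wave has frequency $1$, and the other two are solenoidal with frequencies differing by $1$.
\end{itemize}
These are the index sets in \cite[Proposition 4.5]{GIRR}. The three equations there arise from the same limits as the mean, the divergence and the curl of \eqref{eqd}. As printed they contain some slips, such as the sign of the first term on the right in the equation for $d_{0,+}$. The equation we assert is \eqref{eqd}.
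\end{remark}

\begin{proof}[End of the proof of Theorem \ref{thm2}]
Suppose that the solutions are analytic uniformly in $\eps$. By Lemma~\ref{rel} and \eqref{Omega}, so are $w^\eps_\Theta,b^\eps,d^\eps$ for small $\eps$. By Fatou's lemma, every limit $(\rho_\Theta,w_\Theta,B,d)$ is analytic. Any two limits have the same data \eqref{data}.

After $E$ is eliminated by \eqref{Ohm}, the equations for $(\rho_\Theta,w_\Theta,B)$ are polynomial and of first order, up to integration in $\Theta$ and the bounded multipliers $\Omega^{-2}$ and $\curl\Omega^{-2}$. The difference of two solutions therefore satisfies \eqref{linear}, and it vanishes by Lemma~\ref{unique}. The two limits now share $J$ and $B$. By \eqref{eqd}, the difference of their correctors $(d_+,d_-)$ and $(d'_+,d'_-)$ satisfies \eqref{linear} with $a=C(J,B,d_\pm,d'_\pm)$, so it vanishes too. The limit does not depend on the subsequence, and the whole family converges.
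\end{proof}

\appendix
\section{Two examples}\label{app}

\paragraph{The density bound fails at $\delta'=\delta_0$.}
Let $M$ be a point, let $n=\lfloor\eps^{-1/2}\rfloor$, and take
\[
\rho(0)=1,\qquad E(0)=B(0)=0,\qquad\xi(0)=n^{\beta-1}\delta_0^{-n}\,(\cos nx_1,0,0).
\]
These data are bounded in $\widetilde B_{\delta_0}$, because $(n(\delta_0-\delta))^\beta(\delta/\delta_0)^n$ is bounded. They also satisfy the assumption on the fields in \cite{GIRR}. Let $\eta$ be any number for which part 1 of Theorem~\ref{thm1} holds, and put
\[
t=\pi\eps/2,\qquad\delta=\delta_0-2t/\eta,\qquad k=(n,0,0).
\]
For $\tau\le t$ we have $\delta_0-\delta-\tau/\eta\ge t/\eta$, and hence $|N(\tau)|_\delta\le C\eps^{-\beta}$. Solving \eqref{osc} on the range of $\Pi_1$ gives
\[
\Pi_1(k)\widehat\cE(t,k)=-\Pi_1(k)\widehat j(0,k)-\int_0^t\sin\Big(\frac{t-\tau}\eps\Big)\Pi_1(k)\widehat N(\tau,k)\,d\tau.
\]
Since $|j(0)-\xi(0)|_{\delta_0}\le C\eps^2$, it follows that
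\[
\big|\eps^{-1}(\rho(t)-1)\big|_\delta=|\dv\cE(t)|_\delta\ge n\Big(\tfrac12n^{\beta-1}(\delta/\delta_0)^n-C\eps^{1-\beta}\Big).
\]
Now $(\delta/\delta_0)^n\to1$ and $\eps^{1-\beta}\le n^{2(\beta-1)}$. The right-hand side is therefore at least $n^\beta/4$ for small $\eps$. So $\eps^{-1}(\rho-1)$ is unbounded in $B^\eta_{\delta_0}$.

\paragraph{The value of $E(0)$.}
The formula in \cite[Theorem 1.2]{GIRR} amounts to $E(0)=-\lim\frac12\nabla|W^\eps(0)|^2$. Take two layers of weight $1/2$, with
\[
\rho^\eps_\pm(0)=1,\qquad\xi^\eps_\pm(0)=\pm(\sin x_1,0,0),\qquad E^\eps(0)=B^\eps(0)=0.
\]
Both theorems apply. Since $v$ is odd, $j^\eps(0)=0$ and $W^\eps(0)=0$, so that formula gives $E(0)=0$. But \eqref{Ohm}, which is a consequence of \eqref{eMHD} itself, gives $E(0)=(\sin2x_1,0,0)$.

\end{document}
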